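# Stretched Exponential Relaxation of Glasses with Interacting Excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stretching exponent $\beta=3/5$ found in the low-temperature relaxation of glasses is attributed to the diffusion-trap model, in which excitations move independently. Here, we prove that it survives interactions. We treat lattice gases with any number of species, at any density and positive temperature, whose hopping barriers depend on the local environment. Their long-time relaxation follows $\exp[-(t/\tau)^{3/5}]$ to leading order in the exponent, and $\tau$ is given exactly by the slowest Green–Kubo diffusion mode. The exponent also persists under weak static interactions. In a mixed alkali model, energy and volume share this exponent, but the volume relaxes more slowly.

PACS numbers: 64.70.P-, 05.40.-a, 05.50.+q

Far below the glass transition, viscous flow is too slow to be observed, and yet glasses keep evolving. Welch *et al.* [1] measured the room-temperature compaction of a mixed alkali glass and found a stretched exponential, $\exp[-(t/\tau)^\beta]$, with $\beta=3/7$. Yu *et al.* [2] then aged simulated aluminosilicates by small stress cycles. They obtained $\beta=3/5$ for the potential energy, together with a slower, simple exponential compaction that required two alkali species. Later simulations gave a stretched decay for the volume as well, and traced it to miscoordinated alkali atoms [3].

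The value $3/5$ is that of the diffusion-trap model [4,5], still the best-known explanation of such decays [6]. It rests on a one-particle theorem: a walker among random traps in dimension $d$ survives with a stretching exponent $d/(d+2)$ [7,8]. Little is known beyond this. With hard-core exclusion alone, the mean density and the spectral gap reduce to those of one particle [9]. The same exponent holds for dilute walkers that saturate their traps [10], and stretched decay was predicted and simulated for a one-dimensional driven gas with random nonconserving sites [11]. To our knowledge, no proof covers excitations that change each other's mobility, as they should in a glass. The outcome is not obvious, since a crowded and sluggish region of radius $R$ has a probability $e^{-O(R^d)}$, like the trap-free regions that produce the tail.

Here, we establish the $3/5$ law for interacting excitations and determine its relaxation time. The main step is a comparison between the many-body spectral gap and a one-particle eigenvalue, which holds for every arrangement of traps.

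We work on $\mathbb Z^d$ with $d\ge3$ and set $\beta=d/(d+2)$. Each site is empty or carries one of $q$ kinds of excitation, $\eta_x\in\{0,\dots,q\}$. In equilibrium, the sites are independent with a law $\mu_1>0$, e.g., a Boltzmann weight. The equilibrium measure is $\mu$, with mean $\langle\cdot\rangle$ and $L^2$ norm $\|\cdot\|$.

The two states on a bond $b$ are swapped, $\eta\to\eta^b$, at a rate $c_b(\eta)=c_b(\eta^b)$. This rate is any function of the states within a fixed distance of $b$ that respects the lattice symmetries and satisfies $0<c_-\le c_b\le c_+<\infty$. Independently, each site belongs to the trap set $\omega$ with probability $p\in(0,1)$. The state of a trap is redrawn from $\mu_1$ at a rate $\kappa>0$.

Let $T_bF(\eta)=F(\eta^b)$ and $\nabla_b=T_b-1$, and let $E_x$ average $\eta_x$ over $\mu_1$. The evolution $P_t=e^{-tH}$ is reversible, with Dirichlet form

$$\mathcal E(F)=\langle FHF\rangle=\frac12\sum_b\langle c_b(\nabla_bF)^2\rangle+\kappa\sum_{x\in\omega}\|(1-E_x)F\|^2 .$$

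Let $f$ be a local observable with $\langle f\rangle=0$, and let $f_x$ be its translates. With an overbar for the average over traps, we consider

$$\Phi(t)=\overline{\sum_x\langle f_x\,P_tf\rangle},\qquad \Psi(t)=\overline{\sup_\eta|P_tf(\eta)|}.$$

When $f$ is the energy density, $\Phi$ is proportional to the excess energy after a small temperature jump. The function $\Psi$ bounds the relaxation from any initial state, however far from equilibrium.

To define the diffusion matrix, take an orthonormal basis $1,\phi^1,\dots,\phi^q$ of $L^2(\mu_1)$ and write $\phi^s_x=\phi^s(\eta_x)$. We denote the bond $\{z,z+e_i\}$ by $(z,i)$. For a $q\times d$ matrix $\xi$ with columns $\xi_i$, let $X_\xi=\sum_{x,s}(\xi x)_s\phi^s_x$. The variational Green–Kubo formula [12] reads

$$\sum_i\xi_i\cdot D\xi_i=\inf_{g\ \mathrm{local}}\ \frac12\sum_i\Big\langle c_{0,i}\Big[\nabla_{0,i}\Big(X_\xi+\sum_xg_x\Big)\Big]^2\Big\rangle. \tag{1}$$

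The infimum is a squared distance to a linear space, so it is quadratic in $\xi$. Cubic symmetry reduces it to a symmetric $q\times q$ matrix $D$. For constant rates $g=0$ is optimal, whence $c_-\le D\le c_+$. We call $D_*$ the smallest eigenvalue of $D$. The coupling of $f$ to the conserved densities is the vector $m$ with $m_s=\sum_x\langle\phi^s_xf\rangle$.

Finally, let $\nu=-\ln(1-p)$, let $j$ be the lowest Dirichlet eigenvalue of the unit ball $B_1$, and define $\tau$ by

$$I(s)=\min_{R>0}\Big[\nu|B_1|R^d+\frac{js}{R^2}\Big],\qquad (t/\tau)^\beta=I(D_*t). \tag{2}$$

**Theorem 1.** *As $t\to\infty$, the following hold.*

*(i) For every local $f$, both $\Phi$ and $\Psi$ are at most $\exp[-(1-o(1))(t/\tau)^\beta]$.*

*(ii) If $m\ne0$, both are at least $\exp(-Ct^\beta)$ for some constant $C$.*

*(iii) If $m$ is not orthogonal to the eigenspace of $D_*$, then*

$$-\ln\Phi(t)\sim-\ln\Psi(t)\sim(t/\tau)^\beta .$$

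For a single species, (iii) applies whenever $m\neq0$. In three dimensions,

$$\beta=\frac35,\qquad \frac1\tau=\Big(\frac53\Big)^{5/3}\pi^{8/3}(2\nu)^{2/3}D_*\approx78.7\,\nu^{2/3}D_* .$$

Hence, the interactions enter only through $D_*$, and the capture rate $\kappa$ drops out.

The exponent is also stable when the excitations interact through the potential energy. Let $V$ be a local function, and give $\mu$ the additional weight $\exp(-\sum_xV_x)$. The swap rates are again local, translation covariant and between $c_-$ and $c_+$, but they now obey detailed balance for this Gibbs measure. Traps perform heat-bath updates at the rate $\kappa$.

**Theorem 2.** *Suppose that $\|V\|_\infty$ is below a positive threshold depending only on $d$, $\mu_1$ and the range of $V$. For every local $f$ with $\langle f\rangle=0$ and all large $t$, $\Phi$ and $\Psi$ are at most $\exp(-ct^\beta)$ for some $c>0$. If $m\ne0$, they are at least $\exp(-Ct^\beta)$.*

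Theorem 1 also yields a mixed alkali effect. Let a site be occupied with probability $\rho$, by an excitation of type Na or K. Swaps have rate $1$ if a site of the bond is empty, and rate $\sigma\in(0,1)$ if both are occupied. The two types have equal energies but different sizes. The energy observable $f_U$ is then the centered occupation. The volume observable $f_V$ is the deviation of the size from its mean on an occupied site, and zero on an empty one. We take $\phi^1\propto f_U$ and $\phi^2\propto f_V$.

Averaging over the types at fixed occupations commutes with $\nabla_b$ and $c_b$. It preserves $\phi^1$ and annihilates $\phi^2$, so Eq. (1) splits and $D$ is diagonal. Swaps between occupied sites do not affect the occupations, which gives $D_{11}=1$. The choice $g=0$ gives $D_{22}\le1-\rho+\rho\sigma<1$.

We apply (iii) to $f_V$ in the full model, and to $f_U$ in the autonomous occupation process. Both have the exponent $\beta$, and

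$$\frac{\tau_V}{\tau_U}=\frac1{D_{22}}\ge\frac1{1-\rho+\rho\sigma}>1. \tag{3}$$

The slower mode is interdiffusion, which is absent with a single alkali. This example is not limited to small perturbations. The mean occupation obeys a linear equation, and the types are passive labels. Therefore, starting from the product state with site law $(1+\theta f)\mu_1$, with $f=f_U$ or $f_V$, the mean of $f$ is exactly $\theta\Phi(t)$.

We now turn to the proofs, starting with a reduction to finite volume. Construct the dynamics from Poisson clocks and count chains of successive rings [13]. For $r\ge C(t+1)$, with probability at least $1-e^{-r}$, the value of $f$ at time $t$ depends only on the clocks, traps and initial states within a distance $r$ of its support. By this finite speed of propagation, for large $t$, $\Phi$ and $\Psi$ differ by less than $e^{-t}$ from their values in a periodic box of side $L=\lceil t^2\rceil$. We work in this box, except in Lemma 1. With $M=\sum_xf_x$,

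$$0\le\Phi=L^{-d}\,\overline{\langle MP_tM\rangle}\le L^d\|f\|_\infty\Psi .$$

Powers of $L$ being negligible, it suffices to bound $\Psi$ from above and $\Phi$ from below.

Let $\lambda_k$ be the lowest eigenvalue of $-\Delta+k1_\omega$ in the box, where $\Delta$ is the lattice Laplacian. We use one result on independent walkers. On $\mathbb Z^d$, the averaged survival probability of a walk with generator $\Delta$, killed at any fixed rate $k>0$ on $\omega$, is $e^{-(1+o(1))I(s)}$ at time $s$ (Ref. [8], Theorem 1.2, with the Faber–Krahn inequality). Bounding $e^{-s\lambda_k}$ by a trace, and using finite speed again, we get

$$\overline{e^{-s\lambda_k}}\le e^{-(1-o(1))I(s)}\qquad\text{for }s\propto t. \tag{4}$$

The products $\phi_\alpha=\prod_x\phi^{\alpha_x}_x$, with $\phi^0=1$, form an orthonormal basis of $L^2(\mu)$. We call a site with $\alpha_x\ne0$ a *quantum*, of type $\alpha_x$. The operator $\mathcal N=\sum_x(1-E_x)$ counts quanta and commutes with swaps.

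Set $u(x)=\|(1-E_x)F\|$. For $b=\{x,y\}$, we have $u(x)=\|(1-E_y)T_bF\|$, so that

$$|u(x)-u(y)|\le\|\nabla_bF\|. \tag{5}$$

This is a lattice analog of the Hoffmann-Ostenhof inequality [14]. Using $u$ as a trial function for $\lambda_k$ gives, for $k\le1$,

$$\lambda_k\langle F\mathcal NF\rangle\le C_0\,\mathcal E(F),\qquad C_0=\max(2/c_-,1/\kappa). \tag{6}$$

In particular, the spectral gap $\gamma$ of $H$ is at least $\lambda_k/C_0$.

To replace $1/C_0$ by $D_*$, we need a local form of Eq. (1). It is a version of Varadhan's theorem on closed forms [15,16], and quantitative one-species estimates of this kind are given in Ref. [17]. We include a direct proof.

**Lemma 1.** *For every $\epsilon>0$, there is a cube $\Lambda$ such that every local function $h$ satisfies*

$$\frac1{2|\Lambda|}\sum_{z\in\Lambda,\,i}\langle c_{z,i}(\nabla_{z,i}h)^2\rangle\ge(1-\epsilon)D_*|\xi(h)|^2,$$

*where the mean slope is $\xi(h)_{si}=|\Lambda|^{-1}\sum_{z\in\Lambda}\langle(\phi^s_{z+e_i}-\phi^s_z)h\rangle$.*

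*Proof.* Otherwise, there are growing cubes $\Lambda_l$ and functions $h_l$ with $|\xi(h_l)|=1$ that violate the inequality. Translate $\nabla_{z,i}h_l$ by $-z$ and average over $z\in\Lambda_l$. Along a subsequence, these averages converge weakly to some $w_i\in L^2(\mu)$, and $\xi(h_l)\to\xi$ with $|\xi|=1$. By convexity and the definition of the slope,

$$\frac12\sum_i\langle c_{0,i}w_i^2\rangle\le(1-\epsilon)D_*,\qquad \xi_{si}=\frac12\langle(\phi^s_0-\phi^s_{e_i})w_i\rangle. \tag{7}$$

We show that $(w_i)$ is an $L^2$ limit of gradients $(\nabla_{0,i}(X_\xi+\sum_xg_x))$. Equation (7) then contradicts Eq. (1).

Let $w_{y,i}$ be the translate of $w_i$ by $y$. Let $\bar h_l$ be the average of the translates of $h_l$ by $-z$, over those $z\in\Lambda_l$ farther than $|\Lambda_l|^{1/(2d)}$ from the boundary. The omitted fraction vanishes. By the Cauchy–Schwarz inequality, $\nabla_b\bar h_l\to w_b$ weakly for each bond $b$.

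Now fix the number $n$ of quanta and their types. Such a sector of indices $\alpha$ is connected by swaps. Thus, the coefficient of $\phi_\alpha$ in $w_b$ has the form $W(\alpha^b)-W(\alpha)$. By translation covariance, $W(\alpha+e_i)-W(\alpha)$ is constant in the sector. For $n=1$, Eq. (7) identifies these coefficients with those of $\nabla_bX_\xi$.

For $n\ge2$, take the quanta far apart and shift them one at a time. The constant is then a sum of $n$ coefficients of $w_i$, which tend to zero by square summability. Hence, $W$ is translation invariant, and its squared increments are summable modulo translations.

Label the quanta, and extend $W$ to all of $\mathbb Z^{dn}$ by pushing them in turn along $e_1$ until they occupy distinct sites. Each moves by less than $n$. The images of neighboring points are therefore joined by a bounded number of swaps, and each swap is used a bounded number of times. So the extension has a finite Dirichlet energy on $\mathbb Z^{dn}/\mathbb Z^d$.

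On this graph, finitely supported functions are dense in energy. Indeed, a function orthogonal to all of them is harmonic. Its increments are harmonic and square summable, so they vanish by the maximum principle.

Restrict the finitely supported approximations to distinct sites, noting that a swap consists of at most two unit moves, and symmetrize over identical quanta. This gives coefficients of functions of the form $\sum_xg_x$. Summing over the mutually orthogonal sectors completes the proof. ∎

The next lemma is the central estimate. Its first step adapts the localization in particle number used for Bose gases [18]. The basis $\phi_\alpha$ was previously combined with homogenization in Ref. [19], for systems without traps.

**Lemma 2.** *For every $\epsilon>0$, there is $k\in(0,1]$ such that, for all large $L$ and every trap set $\omega$,*

$$\gamma\ge(1-\epsilon)D_*\lambda_k-L^{-d}.$$

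*Proof.* The value of $k$ is chosen at the end, independently of $L$ and $\omega$. We may assume that $\lambda_k>0$ and $\gamma\le D_*\lambda_k$. Take $F$ with $\langle F\rangle=0$, $\|F\|=1$ and $\mathcal E(F)=\gamma$. Equation (6) gives $\langle F\mathcal NF\rangle\le C_0D_*$.

First, we limit the number of quanta. Let $G=\psi(\mathcal N)F$, with $\psi(n)=\max(1-n/K,0)$. Then $G$ has zero mean and at most $K$ quanta, and $\|G\|\ge\langle FG\rangle\ge1-C_0D_*/K$.

Let $\mathcal N_b$ count the quanta outside the boundedly many sites on which $c_b$ depends. The contraction $\psi(\mathcal N_b)$ commutes with $c_b$, and differs from $\psi(\mathcal N)$ by $O(1/K)$ in norm. Since $\nabla_bG=\psi(\mathcal N)\nabla_bF$ and $c_-\le c_b\le c_+$,

$$\|c_b^{1/2}\nabla_bG\|\le(1+C/K)\,\|c_b^{1/2}\nabla_bF\|.$$

The trap terms of $\mathcal E$ do not increase. We can thus fix $K$ such that $\mathcal E(G)\le(1+\epsilon)\gamma\|G\|^2$. We set

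$$Z=\mathcal E(G)+L^{-d}\|G\|^2 .$$

Second, we form a one-particle field. Define $A_xG=(E_x[\phi^s_xG])_{s=1}^q$ and $v(x)=A_xG\in L^2(\mu)^q$. Since $\|v(x)\|=\|(1-E_x)G\|$, we have $\sum_x\|v(x)\|^2\ge\|G\|^2$. Writing $\partial$ for the forward lattice gradient, we claim that

$$\sum_x\|\partial v(x)\|^2\le C_KZ. \tag{8}$$

For $b=\{x,y\}$, the identity $A_yT_b=T_bA_x$ gives

$$v(y)-v(x)=-A_y\nabla_bG+\nabla_bA_xG .$$

The first term has a norm of at most $\|\nabla_bG\|$. As $A_xG$ does not depend on $\eta_x$, the second has a norm of at most $2u_x(y)$, where $u_x(y)=\|(1-E_y)A_xG\|$. By Eq. (5), the increment of $u_x$ across a bond $b'$ not containing $x$ is at most $\|A_x\nabla_{b'}G\|$. With at most $K$ quanta,

$$\sum_x\|A_x\nabla_{b'}G\|^2\le K\|\nabla_{b'}G\|^2,\qquad\sum_{x,y}u_x(y)^2\le K^2\|G\|^2 .$$

For $d\ge3$, the Green function of the box is bounded uniformly in $L$. Hence, every function $u$ obeys $u(y)^2\le C\sum|\partial u|^2+CL^{-d}\sum u^2$. Apply this to $u_x$, after replacing its value at $x$ by that at a neighbor. The neighbors of $x$ are joined by short paths that avoid $x$, so only bonds not containing $x$ are needed. Summing over $x$ and its neighbors $y$ proves Eq. (8).

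Third, we coarse-grain. Take $\Lambda$ from Lemma 1, and let $\Lambda^+$ be a finite set containing its bonds and all the sites on which their rates depend. Let $v_1(x)$ be the average of $v$ over $x+\Lambda$, and let $E_{x+\Lambda^+}$ average over the states in $x+\Lambda^+$. Then $E_{x+\Lambda^+}\partial v_1(x)$ is exactly the mean slope of $G$ in $x+\Lambda$, with the states outside $x+\Lambda^+$ frozen. Apply Lemma 1, average over the frozen states and sum over $x$:

$$(1-\epsilon)D_*\sum_x\|E_{x+\Lambda^+}\partial v_1(x)\|^2\le\mathcal E(G). \tag{9}$$

The remainder $Y(x)=(1-E_{x+\Lambda^+})\partial v_1(x)$ contains $\phi_\alpha$ only if $\alpha$ has a quantum in $x+\Lambda^+$. For a given $\alpha$, this occurs for at most $K|\Lambda^+|$ values of $x$. For any cube $Q$, the Cauchy–Schwarz inequality, applied to each coefficient, and Eq. (8) yield

$$\sum_x\Big\|\frac1{|Q|}\sum_{y\in Q}Y(x+y)\Big\|^2\le\frac{K|\Lambda^+|}{|Q|}\,C_KZ .$$

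Fix $Q$ so large that the right side is at most $\epsilon^2Z/D_*$, and let $v_2(x)$ be the average of $v_1$ over $x+Q$. By Eqs. (9) and (8), respectively,

$$D_*\sum_x\|\partial v_2(x)\|^2\le(1+O(\epsilon))Z,\qquad\sum_x\|v(x)-v_2(x)\|^2\le C'Z,$$

where $C'$ depends on $K$, $\Lambda$ and $Q$, but not on $k$, $L$ or $\omega$.

Finally, we use $U(x)=\|v_2(x)\|$ as a trial function for $\lambda_k$. We have $|\partial U|\le\|\partial v_2\|$ and $\sum_{x\in\omega}U(x)^2\le(2/\kappa+2C')Z$. Choosing $k\le1$ with $D_*k(2/\kappa+2C')\le\epsilon$ gives

$$D_*\lambda_k\sum_xU(x)^2\le(1+O(\epsilon))Z .$$

Moreover, $\|G\|\le(\sum U^2)^{1/2}+(C'Z)^{1/2}$, and $D_*\lambda_kC'\le\epsilon$ because $\lambda_k\le k$. Therefore,

$$D_*\lambda_k\le(1+O(\sqrt\epsilon))\frac Z{\|G\|^2}\le(1+O(\sqrt\epsilon))(\gamma+L^{-d}).$$

Renaming $\epsilon$ gives the claim. ∎

*Proof of Theorem 1(i).* Suppose that a finite reversible chain satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(F^2)\le C_{\rm LS}\mathcal E(F)$, and set $t_0=\frac14C_{\rm LS}\ln\ln(1/\min\mu)$. From any initial state, its density at time $t_0+s$ is then within $e^{1-\gamma s}$ of $1$ in $L^2(\mu)$ (Ref. [20], Theorem 3.7).

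The product measure satisfies $\mathrm{Ent}(F^2)\le C\langle F\mathcal NF\rangle$. By Eq. (6), we may take $t_0=C\ln L/\lambda_k$. Lemma 2 then gives

$$\sup_\eta|P_tf(\eta)|\le L^{C}e^{-(1-\epsilon)D_*\lambda_kt}.$$

For $t<t_0$, this holds trivially after increasing $C$. Average over the traps with Eq. (4), and let $\epsilon\to0$. ∎

*Proof of Theorem 1(ii) and (iii).* Let $R\propto t^{1/(d+2)}$ be the minimizer for $I(D_*t)$ in Eq. (2), and let $B_R$ be the lattice ball. Put $\omega'=\omega\cup B_R$ and $\ell=\lceil\ln^2R\rceil$. With $k$ from Lemma 2, consider three events:

- $\Omega_1$: the ball $B_R$ contains no trap.
- $\Omega_2$: every cube of side $\ell$ contains at least $p\ell^d/2$ sites of $\omega'$.
- $\Omega_3$: $\lambda_k\ge(1-\epsilon)j/R^2$.

The first has probability $\exp[-\nu|B_1|R^d+o(R^d)]$. The second is independent of the first, and its probability tends to one. By Markov's inequality and Eq. (4) at $s=D_*t$, the third fails with a probability of at most

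$$\exp[-\nu|B_1|R^d-\epsilon jD_*t/R^2+o(R^d)].$$

So, for large $t$, all three hold with at least half the probability of $\Omega_1$. We assume from now on that they do.

Choose a unit eigenvector $a$ of $D$ with $a\cdot m>0$ and eigenvalue $D_a$. In case (iii), we take $D_a=D_*$. Let $g^i$ be a mean-zero near-minimizer of Eq. (1) for $\xi=a\otimes e_i$. The infimum being an orthogonal projection, $\sum_iy_ig^i$ is a near-minimizer for $a\otimes y$, uniformly over unit vectors $y$.

Let $\chi$ be a smooth normalized function with compact support in the open unit ball, close in $H^1$ to its positive ground state. Denote its derivatives by $\chi_i$, and define

$$G=R^{-d/2}\sum_x\Big[\chi(x/R)\,a\cdot\phi_x+\frac1R\sum_i\chi_i(x/R)\,g^i_x\Big].$$

Then $\langle G\rangle=0$ and $\|G\|\to1$, and $G$ does not depend on the state of any trap. By Taylor's formula, $R^{d/2+1}\nabla_{z,i}G$ equals, up to $O(1/R)$, the translate by $z$ of the gradient in Eq. (1) for $y=\nabla\chi(z/R)$. For good enough $\chi$ and $g^i$ and large $t$, we get

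$$\mathcal E(G)\le(1+\epsilon)\,jD_aR^{-2}\|G\|^2 .$$

With $M_{\rm in}=\sum_{|x|\le2R}f_x$, we also have

$$\langle GM_{\rm in}\rangle=R^{d/2}\Big[a\cdot m\int\chi+o(1)\Big]\ge cR^{d/2},\qquad\|M_{\rm in}\|\le CR^{d/2}, \tag{10}$$

where $c$ and $C$ do not depend on $\epsilon$.

Let $\Pi$ project on the spectrum of $H$ in $[0,\gamma_*]$. In case (ii), we take $\gamma_*$ to be a large constant times $R^{-2}$, which makes $\|(1-\Pi)G\|^2\le\mathcal E(G)/\gamma_*$ as small as we wish. In case (iii), we take $\gamma_*=(1+\sqrt\epsilon)jD_*/R^2$. Lemma 2 and $\Omega_3$ give $\gamma\ge(1-3\epsilon)jD_*/R^2$, and comparison with $\mathcal E(G)$ yields $\|(1-\Pi)G\|^2\le4\sqrt\epsilon\,\|G\|^2$. In both cases, for small $\epsilon$, Eq. (10) implies $\|\Pi M_{\rm in}\|\ge c'R^{d/2}$.

It remains to exclude a cancellation by the distant terms of $M$. By $\Omega_2$, every cube of side $\ell$ meets $\omega'$. Joining each site of a cube to such a trap by a path gives $\lambda_1(\omega')\ge c\ell^{-d-1}$. By Eq. (6), the gap for $\omega'$ is at least of this order.

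For $|x|>2R$ and $s=\sqrt R$, replacing $\omega$ by $\omega'$ changes $P_sf_x$ by at most $Ce^{-R/2}$, owing to the finite speed of propagation. Thus,

$$\|\Pi f_x\|\le e^{s\gamma_*}\|P_sf_x\|\le Ce^{-R^{1/3}}.$$

There are only polynomially many such $x$, so $\|\Pi M\|\ge1$ for large $t$. Since $\langle MP_tM\rangle\ge0$ for every trap set, we conclude that

$$\Phi(t)\ge\exp[-\nu|B_1|R^d-\gamma_*t-o(R^d)].$$

This proves (ii). Letting $\epsilon\to0$ and using (i) proves (iii). ∎

*Proof of Theorem 2.* For small $V$, Dobrushin's condition holds. Correlations and finite-size effects then decay exponentially [21], so the reduction to the periodic box remains valid. Furthermore, with $u(x)=\|(1-E_x)F\|$ as before, $\mathrm{Ent}(F^2)\le C\sum_xu(x)^2$ uniformly in $L$ [22]. Here, we use that $u(x)^2$ is comparable to the mean conditional variance of $F$ at $x$.

We need a substitute for Eq. (5). For a self-avoiding path $\Gamma$ from $x$ to $y$, we claim that

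$$u(x)^2\le Cu(y)^2+C|\Gamma|\sum_{b\in\Gamma}\|\nabla_bF\|^2. \tag{11}$$

To prove it, we use an Edwards–Sokal coupling [23]. Shift $V$ by a constant so that $e^{-V}=1+J$, with $0\le J\le\delta$ and $\delta$ small. Given $\eta$, mark each site $z$ independently with probability $J_z/(1+J_z)\le\delta$. Call a site free if it lies in the support of no $V_z$ with $z$ marked.

Given the marks and the states of the nonfree sites, the free sites are independent with law $\mu_1$. Equation (5) therefore holds, conditionally, for the swap of any two free sites. On the event that $x$ and $y$ are free, we chain it along the consecutive free sites of $\Gamma$ and apply the Cauchy–Schwarz inequality. Given any $\eta$, this event has a probability of at least $1/2$, so averaging bounds $u(x)^2$.

Given $\eta$, two sites $l$ steps apart on $\Gamma$ are consecutive free sites with a probability of at most $(C\delta^c)^{l-1}$. Indeed, covering the sites between them requires $c(l-1)$ marks among $C(l-1)$ candidates. Their swap is a product of $2l-1$ neighbor swaps, each changing $\mu$ by a bounded factor. Its squared gradient norm is thus at most $C^l\sum\|\nabla_bF\|^2$, summed over the bonds between them. A bond lies between at most $l$ such pairs, and $\sum_llC^l(C\delta^c)^{l-1}$ converges for small $\delta$. This gives Eq. (11).

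Now suppose that every cube of some side $\ell$ contains at least $p\ell^d/2$ traps. In each cube, average Eq. (11) over the traps $y$ and sum over $x$, using paths that adjust one coordinate at a time. Each bond is used by at most $\ell^{d+1}$ pairs. Summing over all cubes gives $\sum_xu(x)^2\le C\ell^2\mathcal E(F)$. Hence, $C_{\rm LS}\le C\ell^2$ and $\gamma\ge c/\ell^2$, and Ref. [20] yields

$$\Psi(t)\le CL^de^{-c\ell^d}+L^Ce^{-ct/\ell^2}.$$

The choice $\ell=\lceil t^{1/(d+2)}\rceil$ proves the upper bound.

For the lower bound, we repeat the proof of Theorem 1(ii) with $R=t^{1/(d+2)}$, $a=m/|m|$, $g^i=0$ and centered $\phi_x$. The event $\Omega_3$ is not needed. We still have $\mathcal E(G)\le C/R^2$. Summable correlations give $\|G\|\le C$ and Eq. (10). On $\Omega_2$, the estimate just proved bounds the gap for $\omega'$ below by $c/\ln^4R$. The rest of the argument is unchanged. ∎

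These results give the exponent reported in Ref. [2] a basis that does not require independent excitations. They also restrict the alternatives. In the models considered, no local observable has a tail as slow as $\beta=3/7$, and no observable with $m\neq0$ remains simply exponential. Equation (3) reproduces the ordering of the energy and volume relaxation times of Ref. [2], with a common exponent.

The theorems concern stochastic lattice models rather than the atomistic stress-cycling protocol, and the exact $\tau$ is obtained only when the equilibrium measure is a product. They are also asymptotic. They do not determine when the $3/5$ regime sets in, which can be very late for dilute traps [24]. Locating this crossover for interacting excitations would allow Eq. (2) to be tested against measured diffusivities and relaxation times.

---

[1] R. C. Welch *et al.*, Phys. Rev. Lett. **110**, 265901 (2013).

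[2] Y. Yu, M. Wang, D. Zhang, B. Wang, G. Sant, and M. Bauchy, Phys. Rev. Lett. **115**, 165901 (2015); arXiv:1503.07242.

[3] Y. Yu, J. C. Mauro, and M. Bauchy, arXiv:1801.01969; see also Y. Yu *et al.*, Phys. Rev. Lett. **119**, 095501 (2017).

[4] P. Grassberger and I. Procaccia, J. Chem. Phys. **77**, 6281 (1982).

[5] J. C. Phillips, Rep. Prog. Phys. **59**, 1133 (1996).

[6] A. Zaccone, V. V. Ginzburg, O. V. Gendelman, S. F. Mauro, and J. C. Mauro, arXiv:2608.20917.

[7] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 525 (1975); **32**, 721 (1979).

[8] M. Biskup and W. König, Ann. Probab. **29**, 636 (2001).

[9] J. Salez, Ann. Probab. **51**, 478 (2023); arXiv:2201.03463.

[10] M. Damron, H. Lyu, and D. Sivakoff, Random Struct. Algorithms **59**, 143 (2021).

[11] M. R. Evans, T. Hanney, and Y. Kafri, Phys. Rev. E **70**, 066124 (2004).

[12] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991), Part II.

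[13] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. I.

[14] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[15] S. R. S. Varadhan, in *Asymptotic Problems in Probability Theory*, Pitman Res. Notes Math. Ser. **283** (Longman, 1993), p. 75.

[16] K. Bannai and M. Sasada, arXiv:2111.08934.

[17] T. Funaki, C. Gu, and H. Wang, arXiv:2404.12234.

[18] E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001).

[19] C. Gu and L. Yang, arXiv:2509.20797.

[20] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).

[21] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 8.

[22] D. W. Stroock and B. Zegarlinski, Commun. Math. Phys. **149**, 175 (1992); P. Caputo, G. Menz, and P. Tetali, Ann. Fac. Sci. Toulouse Math. **24**, 691 (2015).

[23] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

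[24] G. T. Barkema, P. Biswas, and H. van Beijeren, Phys. Rev. Lett. **87**, 170601 (2001).
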